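\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exam}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cR}{\mathcal R}
\newcommand{\Sp}{\operatorname{Spec}}

\begin{document}

\title{Higher Nash blowup on non-normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic $p>0$, a higher Nash blowup may leave a singular variety unchanged. We determine
exactly when this happens, for all varieties of dimension $d\geq2$ and all orders $n$ prime to $p$.
The $n$th Nash blowup is an isomorphism over a point with local ring $R$ and function field $K$ if and
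only if $R\cap K^{p^i}$ is generated by $d$ elements over $R\cap K^{p^{i+1}}$ whenever $p^i\leq n$.
For toric varieties this is a count of generators of semigroups. The criterion fails for every order
divisible by $p$, and it fails for curves. In all orders and dimensions we prove a flatness theorem,
which gives the analogue of Nobile's theorem for weakly normal varieties.
\end{abstract}

\section*{Introduction}

The Nash blowup of a variety $X$ records the limiting positions of its tangent spaces. T. Yasuda
\cite{Y} obtained a sequence of modifications $\pi_n:Nash_n(X)\to X$ by recording instead the limits of
the $n$th infinitesimal neighborhoods of smooth points. For $n=1$ and in characteristic zero, a theorem
of A. Nobile \cite{No} says that $\pi_1$ is an isomorphism only if $X$ is smooth. D. Duarte \cite{D}
proved the same for every $\pi_n$ when $X$ is a normal toric variety.

Later work extended Duarte's theorem to other classes: normal hypersurfaces \cite{D1,DN}, tame quotient
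singularities \cite{DN}, and normal toric varieties in positive characteristic \cite{DN1}. Duarte and
L. N\'u\~nez-Betancourt also settled the case $n=1$ for normal varieties in positive characteristic,
and showed that an $F$-pure variety fixed by some $\pi_n$ is strongly $F$-regular \cite{DN}. S. Saoji
\cite{Sa} treated affine cones, assumed normal in positive characteristic, and the case $n=2$ in
characteristic zero. In characteristic $p$ some hypothesis on $X$ is unavoidable. For instance, all
higher Nash blowups of the cusp are isomorphisms if $p=2$ or $3$ (\cite{Y}, Section 3).

Here we make no hypothesis on the singularities, and we find the statement that replaces Nobile's
theorem. Let $R$ be the local ring of a closed point $x$ of a variety of dimension $d\geq2$ and
characteristic $p$. Let $K$ be the function field and put $R_i=R\cap K^{p^i}$. Our main result
(Theorem \ref{t. main}) is that, for $n$ prime to $p$,
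\begin{quote}
\emph{$\pi_n$ is an isomorphism over $x$ if and only if $R_i$ is generated by $d$ elements as an
$R_{i+1}$-algebra for every $i\geq0$ with $p^i\leq n$.}
\end{quote}
In particular, one such blowup being an isomorphism forces all blowups of lower order to be
isomorphisms, as well as those of higher order below the next power of $p$. This holds although in
general there is no morphism from $Nash_{n+1}(X)$ to $Nash_n(X)$ over $X$ \cite{Y}. For a toric variety,
normal or not, the criterion can be read from the semigroup (Corollary \ref{c. toric}).

Neither restriction in the theorem can be removed. The criterion fails on a toric variety for every
$d\geq2$ and every multiple $n$ of $p$ (Proposition \ref{p. sharp}), and it fails for curves (Remark
\ref{r. curves}). In these cases we do not classify the varieties fixed by $\pi_n$. We do prove a
necessary condition valid for all $d$ and $n$: the ring $R$ is free over $R_\ell$, where $p^\ell$ is the
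least power of $p$ greater than $n$ (Theorem \ref{t. flat}). It follows that Nobile's statement holds in
every order for weakly normal varieties, and for unibranch varieties that are regular in codimension one
(Corollary \ref{c. Nobile}). The same method applies in characteristic zero, where it is much simpler.

As in \cite{D}, the proof is a computation with initial terms. Since no torus is available, we use a
valuation of $K$ together with the initial monomials of Taylor expansions, in the manner of Okounkov
\cite{Ok}. This attaches to $R$ a function on $\N^d$. If $\pi_n$ is an isomorphism, the function is
additive on every pair of vectors at which a certain Lagrange polynomial does not vanish, and we solve
the resulting equations modulo $p$. Two other ideas come from earlier work. The use of differential
operators and Kunz's theorem in this problem is due to Duarte and N\'u\~nez-Betancourt \cite{DN}, who
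build on Teissier's proof of Nobile's theorem. The strategy of passing from order $n$ to order one, with
the help of an arc, is that of Saoji \cite{Sa}.

Section \ref{s. Lagrange} contains the combinatorics. In Section \ref{s. exponents} we construct the
function on $\N^d$ and prove the flatness theorem. Section \ref{s. Nobile} is devoted to the criterion
and its consequences. Throughout, $k$ is an algebraically closed field of characteristic $p\geq0$, and
varieties are integral of dimension $d\geq1$ over $k$.

\section{Lagrange polynomials and additive functions}\label{s. Lagrange}

Let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$. We write $|\beta|=\sum\beta_j$ and
$\binom{\beta}{\alpha}=\prod\binom{\beta_j}{\alpha_j}$, and we regard binomial coefficients as elements
of $k$. Put
$$\Lambda_n=\{\alpha\in\N^d\mid|\alpha|\leq n\},\qquad N=\#\Lambda_n.$$
We order $\Z^d$ by comparing $|\beta|$ first and breaking ties lexicographically. This total order is
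invariant under translation, and each $\beta\in\N^d$ has finitely many predecessors in $\N^d$. We denote
the successor of $\beta$ in $\N^d$ by $\beta^+$. When $p>0$ and $n\geq1$, we always write $q=p^\ell$ for
the least power of $p$ greater than $n$.

\subsection{Initial terms of differential operators}

For $\alpha\in\Lambda_n$, consider the function on $\N^d$
$$L_\alpha(\beta)=\binom{\beta}{\alpha}\binom{n-|\beta|}{n-|\alpha|}.$$
It takes the value $1$ at $\alpha$ and vanishes on the rest of $\Lambda_n$. Given a field $F\supset k$,
let $V_n$ be the $F$-span of the functions $\beta\mapsto\binom{\beta}{\kappa}$, $\kappa\in\Lambda_n$.
Then $L_\alpha\in V_n$, because $L_\alpha$ comes from an integer-valued polynomial of degree $n$. The
matrix $\big(\binom{\lambda}{\kappa}\big)_{\lambda,\kappa\in\Lambda_n}$ is unitriangular, so an element
of $V_n$ is determined by its values on $\Lambda_n$. Hence
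\begin{equation}\label{e. interpolation}
f=\sum_{\alpha\in\Lambda_n}f(\alpha)L_\alpha\qquad\mbox{for all }f\in V_n.
\end{equation}

\begin{defi}
A pair $(\mu,\alpha)\in\N^d\times\Lambda_n$ is \emph{$n$-admissible} if $L_\alpha(\mu+\alpha)\neq0$, or
equivalently if
$$\binom{\mu+\alpha}{\alpha}\binom{|\mu|-1}{n-|\alpha|}\neq0\quad\mbox{in }k.$$
A function $w$ from $\N^d$ to an abelian group is \emph{$n$-additive} if
$w(\mu+\alpha)=w(\mu)+w(\alpha)$ for every $n$-admissible pair. In particular, $w(0)=0$.
\end{defi}

Let $F[[\xi]]=F[[\xi_1,\ldots,\xi_d]]$, and let $\partial_\xi^{(\kappa)}$ be the Hasse derivative, which
sends $\xi^\beta$ to $\binom{\beta}{\kappa}\xi^{\beta-\kappa}$. In an expression $c\,\xi^\beta+\cdots$,
the dots stand for terms with exponents greater than $\beta$.

\begin{pro}\label{p. initial}
For each $\lambda\in\Lambda_n$, let $H_\lambda=c_\lambda\xi^\lambda+\cdots\in F[[\xi]]$, with
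$c_\lambda\neq0$. Let $D=\sum_{\kappa\in\Lambda_n}h_\kappa\partial_\xi^{(\kappa)}$, with
$h_\kappa\in F[[\xi]]$. Suppose that $DH_\alpha=1$ for one $\alpha\in\Lambda_n$, and $DH_\lambda=0$ for
all $\lambda\neq\alpha$. Then, for every $\beta\in\N^d$,
$$D\xi^\beta=c_\alpha^{-1}L_\alpha(\beta)\,\xi^{\beta-\alpha}+\cdots.$$
\end{pro}
\begin{proof}
Expanding the $h_\kappa$ gives $D\xi^\beta=\sum_sf_s(\beta)\xi^{\beta+s}$, where $f_s\in V_n$ and $s$
runs over the well-ordered set $(-n,\ldots,-n)+\N^d$. Let $s$ be the least index with $f_s\neq0$. Then
$$DH_\lambda=c_\lambda f_s(\lambda)\,\xi^{\lambda+s}+\cdots.$$
Thus $f_s(\lambda)=0$ for $\lambda\neq\alpha$. By (\ref{e. interpolation}), $f_s=f_s(\alpha)L_\alpha$,
so $f_s(\alpha)\neq0$. Now $DH_\alpha=1$ gives $s=-\alpha$ and $f_s(\alpha)=c_\alpha^{-1}$.
\end{proof}

\subsection{Additive functions in positive characteristic}

In this subsection $p>0$ and $n\geq1$. Digits are taken in base $p$, and the digit of \emph{level $i$}
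is the coefficient of $p^i$. A sum of vectors of $\N^d$ has \emph{no carries} if, in each coordinate and
at each level, the digits add up to at most $p-1$. Let $Q$ be a power of $p$. Lucas' theorem and the
identity $(1+z)^Q=1+z^Q$ give the following facts.
\begin{itemize}
\item[(L1)] $\binom{\mu+\alpha}{\alpha}\neq0$ if and only if $\mu+\alpha$ has no carries.
\item[(L2)] $\binom{cQ-1}{s}\neq0$ if $1\leq c\leq p$ and $0\leq s<cQ$.
\item[(L3)] $\binom{y+Q}{s}=\binom{y}{s}+\binom{y}{s-Q}$ for $y\in\Z$, where the last term is zero if
$s<Q$. In that case $\binom{y}{s}$ depends only on $y$ modulo $Q$.
\end{itemize}

\begin{lem}\label{l. reduce}
Every $\beta\in\N^d\setminus q\N^d$ can be written as $\mu+\alpha$, where $(\mu,\alpha)$ is
$n$-admissible and $\alpha\neq0$.
\end{lem}
\begin{proof}
Some $\beta_j$ has a non-zero digit at a level $i<\ell$. Since $p^i\leq n$, the function
$f(\gamma)=\binom{\gamma_j}{p^i}$ lies in $V_n$. It satisfies $f(0)=0$ and $f(\beta)\neq0$. By
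(\ref{e. interpolation}), $L_\alpha(\beta)\neq0$ for some $\alpha\neq0$, and then
$\beta-\alpha\in\N^d$.
\end{proof}

\begin{defi}
A function $w$ on $\N^d$ \emph{splits at level $i$} if $w(\beta+p^ie_j)=w(\beta)+w(p^ie_j)$ whenever
the sum $\beta+p^ie_j$ has no carries.
\end{defi}

\begin{lem}\label{l. top digit}
Let $d\geq2$, and let $n=mQ+r$ with $Q=p^i$, $1\leq m<p$ and $0\leq r<Q$. If $w$ is $n$-additive, then
$w$ splits at level $i$ and is $r$-additive.
\end{lem}
\begin{proof}
Fix $\epsilon=Qe_j$. For each $\beta$ such that $\beta+\epsilon$ has no carries, put
$$\phi(\beta)=w(\beta+\epsilon)-w(\beta)-w(\epsilon).$$
We show that $\phi(\beta)=0$, distinguishing three cases.
\begin{itemize}
\item[(1)] Suppose $n-Q<|\beta|\leq n$. By (L2), the pair $(\epsilon,\beta)$ is $n$-admissible, so
$\phi(\beta)=0$.

\item[(2)] Suppose $|\beta|\leq n-Q$. Since $|\beta+\epsilon|<(m+1)Q$, the level $i$ digits of the
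coordinates of $\beta+\epsilon$ add up to at most $m$. As $d(p-1)\geq2m$, there is $\mu\in Q\N^d$ with
$|\mu|=mQ$ such that $\mu+\beta+\epsilon$ has no carries. By (L2),
$$\binom{(m+1)Q-1}{n-|\beta|}\neq0,\qquad\binom{mQ-1}{n-Q-|\beta|}\neq0.$$
So both $(\mu+\epsilon,\beta)$ and $(\mu,\beta+\epsilon)$ are $n$-admissible, and
$w(\mu+\epsilon)+w(\beta)=w(\mu)+w(\beta+\epsilon)$. Hence $\phi(\beta)=\phi(\mu)$, which is zero by
(1).

\item[(3)] Suppose $|\beta|>n$. We use induction on $|\beta|$. If $\beta\in q\N^d$, then
$\binom{|\beta|-1}{n-Q}=\binom{q-1}{n-Q}\neq0$, so $(\beta,\epsilon)$ is $n$-admissible and
$\phi(\beta)=0$. Otherwise write $\beta=\mu+\alpha$ as in Lemma \ref{l. reduce}. Both $|\mu|$ and
$|\alpha|$ are smaller than $|\beta|$, and $\mu+\alpha+\epsilon$ has no carries. By (L3),
$$\binom{|\mu|+Q-1}{n-|\alpha|}-\binom{|\mu|-1}{n-|\alpha|-Q}=\binom{|\mu|-1}{n-|\alpha|}\neq0.$$
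Therefore at least one of $(\mu+\epsilon,\alpha)$ and $(\mu,\alpha+\epsilon)$ is $n$-admissible. Since
$w(\beta)=w(\mu)+w(\alpha)$, we get $\phi(\beta)=\phi(\mu)=0$ in the first case and
$\phi(\beta)=\phi(\alpha)=0$ in the second.
\end{itemize}
Thus $w$ splits at level $i$.

Now let $(\mu,\alpha)$ be $r$-admissible, and let $\mu'$ be obtained from $\mu$ by setting its level $i$
digits to zero. By (L3), $(\mu',\alpha)$ is $r$-admissible. The level $i$ digits of $\mu'$, $\alpha$ and
$\mu'+\alpha$ vanish, so $(\mu',\alpha+mQe_1)$ is $n$-admissible. Thus
$$w(\mu'+\alpha+mQe_1)=w(\mu')+w(\alpha+mQe_1).$$
Splitting at level $i$ lets us remove $mQe_1$ from both sides, and then restore the level $i$ digits of
$\mu$ on both sides. We obtain $w(\mu+\alpha)=w(\mu)+w(\alpha)$.
\end{proof}

\begin{pro}\label{p. split}
Let $d\geq2$ and $p\nmid n$. An $n$-additive function $w$ splits at every level $i$ with $p^i\leq n$.
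\end{pro}
\begin{proof}
Repeated use of Lemma \ref{l. top digit} shows that, for any $n$, an $n$-additive function splits at
each level where $n$ has a non-zero digit. Here this includes level $0$. We continue by induction on
$i$, and we may assume that the level $i$ digit of $n$ is zero. Put $Q=p^i$ and write $n=mQ+r$ with
$0\leq r<Q$. Then $r\geq1$, and $m$ is a positive multiple of $p$.

Let $w'(\gamma)=w(Q\gamma)$. Since $w$ splits at all levels below $i$,
\begin{equation}\label{e. low high}
w(\lambda+Q\gamma)=w(\lambda)+w'(\gamma)\qquad\mbox{for }\lambda\in\{0,\ldots,Q-1\}^d,\ \gamma\in\N^d.
\end{equation}
Take $\lambda=re_1+e_2$, and let $(\mu,\alpha)$ be $(m-1)$-admissible with $\mu\neq0$. We have
$$n-|\lambda+Q\alpha|=Q(m-1-|\alpha|)+(Q-1),\qquad|Q\mu|-1=Q(|\mu|-1)+(Q-1).$$
By Lucas' theorem, $(Q\mu,\lambda+Q\alpha)$ is $n$-admissible. Using (\ref{e. low high}) we get
$w'(\mu+\alpha)=w'(\mu)+w'(\alpha)$. So $w'$ is $(m-1)$-additive. Since $p\nmid m-1$, the function $w'$
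splits at level $0$. By (\ref{e. low high}), $w$ splits at level $i$.
\end{proof}

The hypothesis $p\nmid n$ cannot be dropped.

\begin{exam}\label{ex. ceiling}
If $p\mid n$, then $w(\beta)=\lceil|\beta|/p\rceil$ is $n$-additive. Indeed, let $(\mu,\alpha)$ be
$n$-admissible, and let $a$ and $b$ be the remainders of $|\mu|$ and $|\alpha|$ modulo $p$. Additivity is
clear if $a=0$ or $b=0$. Otherwise, Lucas' theorem applied to $\binom{|\mu|-1}{n-|\alpha|}\neq0$ gives
$p-b\leq a-1$. Then $a+b>p$, and again $w(\mu+\alpha)=w(\mu)+w(\alpha)$. But $w$ does not split at level
$0$, since $w(e_1+e_2)=w(e_1)=w(e_2)=1$.
\end{exam}

\section{Higher Nash blowup and initial exponents}\label{s. exponents}

We first express the triviality of $\pi_n$ through Taylor expansions, and then extract an $n$-additive
function from it. We fix a variety $X$ with function field $K$, and a closed point $x\in X$ with local
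ring $(R,\m)$. Unadorned tensor products are over $k$.

\subsection{Higher Nash blowup}

\begin{defi}
(\cite{Y}, Definition 1.2) Consider the map from the smooth locus of $X$ to $Hilb_N(X)$ that sends a
point to its $n$th infinitesimal neighborhood. The reduced closure of its graph in $X\times Hilb_N(X)$
is the \emph{$n$th Nash blowup} $Nash_n(X)$, and $\pi_n$ is its projection to $X$. We say that $\pi_n$
is an \emph{isomorphism over $x$} if it is one over some open neighborhood of $x$.
\end{defi}

Choose a separating transcendence basis $y_1,\ldots,y_d\in R$ of $K/k$. There is a unique $k$-algebra
map $K\to K[[\xi]]$ that sends $y_j$ to $y_j+\xi_j$ and is the identity modulo $\xi$. We write it as
$f\mapsto\sum_\beta\partial^{(\beta)}(f)\xi^\beta$, and extend it to the ring map
$$\tau:K\otimes K\to K[[\xi]],\qquad g\otimes f\mapsto g\sum_\beta\partial^{(\beta)}(f)\,\xi^\beta.$$
This identifies $K[[\xi]]/\langle\xi\rangle^{n+1}$ with the module of principal parts of order $n$ of
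$K$. The $K$-linear forms on that module correspond to the differential operators of order at most $n$
on $K$, which are the maps $\delta=\sum_{\kappa\in\Lambda_n}h_\kappa\partial^{(\kappa)}$ with
$h_\kappa\in K$ (see \cite{EGA}, 16.8 and 16.11). Since
$\partial^{(\beta)}\partial^{(\kappa)}=\binom{\beta+\kappa}{\kappa}\partial^{(\beta+\kappa)}$, we have
\begin{equation}\label{e. intertwine}
\tau\circ(1\otimes\delta)=\Big(\sum_{\kappa\in\Lambda_n}\tau(1\otimes h_\kappa)\,
\partial_\xi^{(\kappa)}\Big)\circ\tau.
\end{equation}
If $p>0$, such a $\delta$ is $K^q$-linear, because $\tau(1\otimes f^q)\equiv f^q$ modulo
$\langle\xi\rangle^{n+1}$.

Let $A_n=A_n(R)$ be the image of $R\otimes R$ in $K[[\xi]]/\langle\xi\rangle^{n+1}$, viewed as an
$R$-module through the first factor. It is the stalk at $x$ of the sheaf of principal parts
$\mathcal P^n_X$ modulo torsion, so it is finitely generated and torsion-free of rank $N$. Let
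$\rho:R\otimes R\to R$ be given by $\rho(g\otimes f)=g(x)f$, and define the ideal
$$\fa_n=\rho\big(\{G\in R\otimes R\mid\tau(G)\in\langle\xi\rangle^{n+1}\}\big).$$

\begin{lem}\label{l. free}
The following are equivalent: $\pi_n$ is an isomorphism over $x$; the module $A_n$ is free;
$\dim_kR/\fa_n\leq N$.
\end{lem}
\begin{proof}
By \cite{Y}, Proposition 1.8, $Nash_n(X)$ is the closure of the smooth locus of $X$ in the Grassmannian
of rank $N$ quotients of $\mathcal P^n_X$. So $\pi_n$ is an isomorphism over $x$ exactly when
$\mathcal P^n_X$ has a locally free quotient of rank $N$ near $x$, that is, when $A_n$ is free. The last
equivalence follows from Nakayama's lemma, since $A_n/\m A_n=R/\fa_n$.
\end{proof}

The definition and (\ref{e. intertwine}) give
\begin{equation}\label{e. ideals}
\fa_0=\m,\qquad\m\,\fa_n\subset\fa_{n+1}\subset\fa_n,\qquad\delta(\fa_{n+1})\subset\fa_1,
\end{equation}
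where $\delta$ is any differential operator of order at most $n$ with $\delta(R)\subset R$.

\subsection{Exponents along a valuation}

Fix a valuation ring $O$ of $K$ that dominates $R$ and has residue field $k$ (\cite{AM}, Theorem 5.21),
and let $v$ be its valuation. Put $\cR=O\otimes R$. The residue map of $O$ extends $\rho$ to a surjective
ring map $\rho:\cR\to R$. For $\beta\in\N^d$, consider the ideals
$$\cR_\beta=\{G\in\cR\mid\mbox{all exponents in }\tau(G)\mbox{ are}\geq\beta\},\qquad
\fb_\beta=\rho(\cR_\beta).$$

The $O$-module $\cR/\cR_\beta$ is torsion-free. It is finitely generated, being a quotient of
$O\otimes_RA_{|\beta|}$. Hence it is free. It follows that $\cR_\beta/\cR_{\beta^+}$ is a direct summand
of $\cR/\cR_{\beta^+}$, and so is finitely generated. Taking the coefficient of $\xi^\beta$ embeds it in
$K$. The image is non-zero, because $\xi_j=\tau(1\otimes y_j-y_j\otimes1)$, so it equals $c_\beta O$ for
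some $c_\beta\in K^*$. Choose $G_\beta\in\cR_\beta$ with $\tau(G_\beta)=c_\beta\xi^\beta+\cdots$, and set
$$w(\beta)=v(c_\beta),\qquad g_\beta=\rho(G_\beta).$$
The $G_\lambda$ with $\lambda<\beta$ form an $O$-basis of $\cR/\cR_\beta$. Therefore the $g_\lambda$ with
$\lambda<\beta$ form a $k$-basis of $R/\fb_\beta$. In particular, $\fb_0=R$ and $\fb_{0^+}=\m$.

\begin{defi}
An element of $R$ has \emph{exponent} $\beta$ if it lies in $\fb_\beta\setminus\fb_{\beta^+}$.
\end{defi}

By construction, if $G\in\cR$ and $\tau(G)=c\,\xi^\beta+\cdots$, then
\begin{equation}\label{e. exponent}
v(c)\geq w(\beta),\mbox{ with equality if and only if }\rho(G)\mbox{ has exponent }\beta.
\end{equation}
Applying this to $G_\mu G_\alpha$, we find
\begin{equation}\label{e. product}
w(\mu)+w(\alpha)\geq w(\mu+\alpha),\mbox{ with equality if and only if }g_\mu g_\alpha
\mbox{ has exponent }\mu+\alpha.
\end{equation}

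\begin{pro}\label{p. additive}
Suppose that $A_n$ is free. Then:
\begin{itemize}
\item[(i)] $\fa_n=\fb_\nu$, where $\nu$ is the least element of $\N^d\setminus\Lambda_n$.
\item[(ii)] The function $w$ is $n$-additive.
\item[(iii)] There are differential operators $\delta_\alpha$, $\alpha\in\Lambda_n$, of order at most
$n$ and preserving $R$, with the following property. For each $n$-admissible pair $(\mu,\alpha)$, the
operator $\delta_\alpha$ sends elements of exponent $\mu+\alpha$ to elements of exponent $\mu$, and it
sends $\fb_{(\mu+\alpha)^+}$ into $\fb_{\mu^+}$.
\end{itemize}
\end{pro}
\begin{proof}
Clearly $\fa_n\subset\fb_\nu$. The colength of $\fb_\nu$ is $N$ and that of $\fa_n$ is at most $N$, which
proves (i).

By (i) and Nakayama's lemma, the elements $1\otimes g_\lambda$, $\lambda\in\Lambda_n$, give a basis of
$A_n$ over $R$ and a basis of $\cR/\cR_\nu$ over $O$. The dual basis of $A_n$ consists of differential
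operators $\delta_\alpha$ of order at most $n$ that preserve $R$, with $\delta_\alpha(g_\alpha)=1$ and
$\delta_\alpha(g_\lambda)=0$ for $\lambda\in\Lambda_n\setminus\{\alpha\}$.

For $\alpha\in\Lambda_n$, write
$G_\alpha\equiv\sum_{\lambda\in\Lambda_n}u_{\lambda\alpha}\otimes g_\lambda$ modulo $\cR_\nu$, with
$u_{\lambda\alpha}\in O$. Applying $\rho$, we see that $U=(u_{\lambda\alpha})$ is the identity matrix
modulo the maximal ideal of $O$. We may therefore replace $G_\alpha$ by
$\sum_\lambda u_{\lambda\alpha}\otimes g_\lambda$ without changing $c_\alpha$ or $g_\alpha$. Define
$$\Delta_\alpha=\sum_{\lambda\in\Lambda_n}(U^{-1})_{\alpha\lambda}\otimes\delta_\lambda:\ \cR\to\cR.$$
Then $\rho\circ\Delta_\alpha=\delta_\alpha\circ\rho$. Moreover $\Delta_\alpha G_\alpha=1$, and
$\Delta_\alpha G_\lambda=0$ for $\lambda\in\Lambda_n\setminus\{\alpha\}$.

By (\ref{e. intertwine}), $\tau\circ\Delta_\alpha=D\circ\tau$ for an operator $D$ on $K[[\xi]]$ that
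satisfies the hypotheses of Proposition \ref{p. initial}, with $H_\lambda=\tau(G_\lambda)$. Let
$(\mu,\alpha)$ be $n$-admissible, and let $G\in\cR$ satisfy $\tau(G)=c\,\xi^{\mu+\alpha}+\cdots$, where
$c$ may be zero. That proposition gives
\begin{equation}\label{e. lowering}
\tau(\Delta_\alpha G)=L_\alpha(\mu+\alpha)\,\frac{c}{c_\alpha}\,\xi^\mu+\cdots,
\qquad L_\alpha(\mu+\alpha)\in k^*.
\end{equation}
Taking $G=G_{\mu+\alpha}$ and using (\ref{e. exponent}), we get $w(\mu+\alpha)-w(\alpha)\geq w(\mu)$.
The opposite inequality is (\ref{e. product}), so (ii) holds. Finally, (iii) follows from (ii),
(\ref{e. exponent}) and (\ref{e. lowering}), because $\delta_\alpha(\rho(G))=\rho(\Delta_\alpha G)$.
\end{proof}

When $p>0$ we put
$$R_i=R\cap K^{p^i}.$$
If $\Sp B$ is an affine neighborhood of $x$, then $B\cap K^{p^i}$ is a finite $B^{p^i}$-algebra, and
$R_i$ is its localization at the image of $x$. So $R_i$ is again the local ring of a closed point on a
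$d$-dimensional variety, with function field $K^{p^i}$, and $R$ is a finite $R_i$-module. Note that
$(R_1)_i=R_{i+1}$.

\begin{teo}\label{t. flat}
Let $p>0$ and $n\geq1$, and let $q=p^\ell$ be the least power of $p$ greater than $n$. If $\pi_n$ is an
isomorphism over $x$, then $R$ is a free $R_\ell$-module.
\end{teo}
\begin{proof}
Let $C=\{0,\ldots,q-1\}^d$ and $\beta\in C$. By Lemma \ref{l. reduce}, we can go from $\beta$ to $0$ by
finitely many steps $\mu+\alpha\mapsto\mu$ with $(\mu,\alpha)$ $n$-admissible. Let $T_\beta$ be the
composition of the corresponding operators $\delta_\alpha$. It is $K^q$-linear and preserves $R$. By
Proposition \ref{p. additive}(iii), $T_\beta(g_\beta)$ is a unit and $T_\beta(g_\gamma)\in\m$ for
$\gamma>\beta$. Hence the matrix $(T_\beta(g_\gamma))_{\beta,\gamma\in C}$ is invertible over $R$.

Taking $R$-linear combinations of the $T_\beta$, we obtain $K^q$-linear maps $E_\beta:K\to K$ that
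preserve $R$, with $E_\beta(g_\beta)=1$ and $E_\beta(g_\gamma)=0$ for $\gamma\in C\setminus\{\beta\}$.
So the $g_\beta$, $\beta\in C$, are linearly independent over $K^q$. They form a basis of $K$, since
$[K:K^q]=q^d$. If $f\in R$ and $f=\sum f_\beta g_\beta$ with $f_\beta\in K^q$, then
$f_\beta=E_\beta(f)\in R\cap K^q$. Thus $R=\bigoplus_{\beta\in C}R_\ell\,g_\beta$.
\end{proof}

\section{Nobile's theorem without normality}\label{s. Nobile}

We will use two classical criteria for smoothness.

\begin{teo}\label{t. classical}
\begin{itemize}
\item[(i)] (Nobile, \cite{No}, Theorem 2) If $p=0$ and $\pi_1$ is an isomorphism over $x$, then $R$ is
regular.
\item[(ii)] (Kunz, \cite{K}) Let $p>0$ and $i\geq1$. Then $R$ is regular if and only if it is flat over
its subring $R^{p^i}$ of $p^i$th powers.
\end{itemize}
\end{teo}

The first step is to pass from order $n$ to order one. To do so we produce many elements of $\fa_1$ by
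differentiating elements of $\m\,\fa_n$. The argument is easiest to see in characteristic zero, which we
treat first.

\begin{pro}\label{p. order one}
Let $n\geq1$. Assume either that $p=0$, or that $d\geq2$ and $p\nmid n$. If $A_n$ is free, then $A_1$ is
free.
\end{pro}
\begin{proof}
It suffices to find in $\fa_1$ an element of exponent $\mu$, for each $\mu$ with $2\leq|\mu|\leq n$.
Indeed, by Proposition \ref{p. additive}(i) these $N-d-1$ elements are linearly independent modulo
$\fa_n$. Since $\fa_n\subset\fa_1$, we get $\dim_kR/\fa_1\leq d+1$, and Lemma \ref{l. free} applies.

Fix such a $\mu$. Given an index $l$, put $\gamma=\mu+(n-1)e_l$, and suppose that
\begin{equation}\label{e. trick}
(\mu,ne_l)\mbox{ is }n\mbox{-admissible}\qquad\mbox{and}\qquad w(\gamma+e_l)=w(\gamma)+w(e_l).
\end{equation}
Since $|\gamma|>n$, we have $g_\gamma\in\fa_n$, so $g_{e_l}g_\gamma\in\fa_{n+1}$ by (\ref{e. ideals}).
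This product has exponent $\mu+ne_l$ by (\ref{e. product}). Hence $\delta_{ne_l}(g_{e_l}g_\gamma)$ has
exponent $\mu$ by Proposition \ref{p. additive}(iii), and it lies in $\fa_1$ by (\ref{e. ideals}). So we
are done whenever (\ref{e. trick}) holds for some $l$.
\begin{itemize}
\item[(1)] Let $p=0$. Then $(\mu,ne_l)$ and $(\gamma,e_l)$ are $n$-admissible for any $l$. Since $w$ is
$n$-additive, (\ref{e. trick}) holds.

\item[(2)] Let $p>0$. By Proposition \ref{p. split}, $w$ splits at every level $i$ with $p^i\leq n$.
Choosing a non-zero digit of $\mu$, write $\mu=\beta+p^ie_j$ with no carries. If $\beta\neq0$, then
$g_\beta g_{p^ie_j}$ lies in $\m^2\subset\fa_1$, and it has exponent $\mu$ by (\ref{e. product}). If
$\beta=0$, choose $l\neq j$. Then $L_{ne_l}(\mu+ne_l)=1$. Also, $\gamma+e_l$ has no carries, because
$p\nmid n$. Since $w$ splits at level $0$, (\ref{e. trick}) holds.\qedhere
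\end{itemize}
\end{proof}

For the main theorem we need two more lemmas, in which $p>0$. The first is a standard fact on $p$-bases,
closely related to the argument of \cite{DN} for $n=1$. Put $C=\{0,\ldots,p-1\}^d$.

\begin{lem}\label{l. p-basis}
The module $A_1$ is free if and only if $R$ is generated by $d$ elements as an $R_1$-algebra. In that
case the separating transcendence basis $y_1,\ldots,y_d\in R$ can be chosen so that
$R=\bigoplus_{\alpha\in C}R_1\,y^\alpha$.
\end{lem}
\begin{proof}
We have $A_1\cong R\oplus M$, where $M\subset\Omega_{K/k}$ is the $R$-module of rank $d$ generated by
the differentials of the elements of $R$. If $R=R_1[y_1,\ldots,y_d]$, then $dy_1,\ldots,dy_d$ generate
$M$, so $M$ is free.

Conversely, if $M$ is free, it has a basis $dy_1,\ldots,dy_d$ with $y_j\in R$. The $y_j$ then form a
separating transcendence basis, $K=\bigoplus_{\alpha\in C}K^py^\alpha$, and the derivations
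$\partial/\partial y_j$ preserve $R$. Write a non-zero $f\in R$ as $\sum f_\alpha y^\alpha$ with
$f_\alpha\in K^p$, and let $\alpha$ be the greatest index with $f_\alpha\neq0$. Then
$(\partial/\partial y)^\alpha f=\alpha!\,f_\alpha$, so $f_\alpha\in R_1$. Subtracting
$f_\alpha y^\alpha$ and repeating, we see that all coefficients of $f$ lie in $R_1$.
\end{proof}

\begin{lem}\label{l. descent}
Suppose that $A_1(R)$ is free. For $\alpha\in C\cap\Lambda_n$, put
$m_\alpha=\lfloor(n-|\alpha|)/p\rfloor$. Then $A_n(R)$ is free if and only if $A_{m_\alpha}(R_1)$ is
free for every such $\alpha$.
\end{lem}
\begin{proof}
Choose the $y_j$ as in Lemma \ref{l. p-basis}. The products
$\prod_j(1\otimes y_j-y_j\otimes1)^{\alpha_j}$, $\alpha\in C$, generate $R\otimes R$ as a module over
$R\otimes R_1$, and $\tau$ sends them to the $\xi^\alpha$. Put $\eta_j=\xi_j^p$. Then
$$K[[\xi]]/\langle\xi\rangle^{n+1}=\bigoplus_{\alpha\in C\cap\Lambda_n}
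\xi^\alpha\cdot K[[\eta]]/\langle\eta\rangle^{m_\alpha+1}.$$
The map $\tau$ sends $K^p\otimes K^p$ into $K^p[[\eta]]$. By uniqueness, this restriction is the Taylor
map of $K^p$ with respect to $y_1^p,\ldots,y_d^p$. Since $R$ is free over $R_1$, the image of
$R\otimes R_1$ in $K[[\eta]]/\langle\eta\rangle^{m+1}$ is $R\otimes_{R_1}A_m(R_1)$. Therefore
$$A_n(R)\cong\bigoplus_{\alpha\in C\cap\Lambda_n}R\otimes_{R_1}A_{m_\alpha}(R_1).$$
The lemma follows, because both rings are local and $R$ is faithfully flat over $R_1$.
\end{proof}

\begin{teo}\label{t. main}
Let $X$ be a variety of dimension $d\geq2$ over an algebraically closed field of characteristic $p>0$.
Let $R$ be the local ring of a closed point $x$, and put $R_i=R\cap K^{p^i}$. Let $n\geq1$, and let
$q=p^\ell$ be the least power of $p$ greater than $n$. The following are equivalent:
\begin{itemize}
\item[(a)] For $0\leq i<\ell$, the ring $R_i$ is generated by $d$ elements as an $R_{i+1}$-algebra.
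\item[(b)] $\pi_m$ is an isomorphism over $x$ for every $m<q$.
\item[(c)] $\pi_1$ and $\pi_n$ are isomorphisms over $x$.
\end{itemize}
If $p\nmid n$, they are also equivalent to:
\begin{itemize}
\item[(d)] $\pi_n$ is an isomorphism over $x$.
\end{itemize}
\end{teo}
\begin{proof}
We use Lemma \ref{l. free} throughout. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are
trivial. For $p\nmid n$, the implication (d)$\Rightarrow$(c) is Proposition \ref{p. order one}.

We prove (a)$\Rightarrow$(b) by induction on $\ell$. The module $A_1(R)$ is free by Lemma
\ref{l. p-basis}. The modules $A_m(R_1)$ are free for $m<q/p$: this is trivial if $\ell=1$, and
otherwise it is the induction hypothesis applied to $R_1$. By Lemma \ref{l. descent}, $A_m(R)$ is free
for all $m<q$.

We prove (c)$\Rightarrow$(a), also by induction on $\ell$. Lemma \ref{l. p-basis} gives the case $i=0$,
and there is nothing more to show if $\ell=1$. Suppose $n\geq p$, and put $m=\lfloor n/p\rfloor$. Apply
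Lemma \ref{l. descent} with $\alpha=0$ and with $\alpha=(p-1)e_1+e_2$. It shows that $A_m(R_1)$ and
$A_{m-1}(R_1)$ are free. One of $m$ and $m-1$ is positive and prime to $p$, so $A_1(R_1)$ is free by
Proposition \ref{p. order one}. Thus $R_1$ satisfies (c) with $m$ in place of $n$. The least power of
$p$ greater than $m$ is $p^{\ell-1}$, so the induction hypothesis gives (a) for $1\leq i<\ell$.
\end{proof}

\begin{coro}\label{c. orders}
Let $p>0$ and $d\geq2$, and let $E$ be the set of $n\geq1$ such that $\pi_n$ is an isomorphism over $x$.
If $E$ contains an integer prime to $p$, then $E$ is either the set of all positive integers or
$\{1,\ldots,p^\ell-1\}$ for some $\ell\geq1$.
\end{coro}
\begin{proof}
We have $1\in E$ by (d)$\Rightarrow$(c). Now apply (c)$\Rightarrow$(b) to each $n\in E$.
\end{proof}

Every value of $\ell$ occurs, with any prescribed singular normalization.

\begin{exam}
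Let $B$ be the local ring of a normal singular point, let $y_1,\ldots,y_d\in B$ be a separating
transcendence basis of $K$, and let $q=p^\ell>1$. The ring $R=B^q[y_1,\ldots,y_d]$ has normalization
$B$. The monomials $y^\alpha$ with all $\alpha_j<q$ form a basis of $K$ over $K^q$, so
$R_i=B^q[y_1^{p^i},\ldots,y_d^{p^i}]$ for $i\leq\ell$. Thus the condition in (a) holds for $i<\ell$. On
the other hand, $R_\ell=B^q$ and $R_{\ell+1}=B^{pq}$. By Kunz's theorem and Lemma \ref{l. p-basis}, the
condition fails for $i=\ell$. Hence $E=\{1,\ldots,q-1\}$.
\end{exam}

We now specialize to toric varieties, which are not assumed normal. Let $\Gamma\subset\Z^d$ be a
finitely generated semigroup that generates $\Z^d$ as a group and satisfies $\Gamma\cap(-\Gamma)=\{0\}$.

\begin{coro}\label{c. toric}
Let $X=\Sp k[\Gamma]$, with $d\geq2$, $p>0$ and $p\nmid n$. Then $\pi_n$ is an isomorphism if and only
if, for every $i\geq0$ with $p^i\leq n$, exactly $d$ of the minimal generators of $\Gamma\cap p^i\Z^d$
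lie outside $p^{i+1}\Z^d$.
\end{coro}
\begin{proof}
The locus over which $\pi_n$ is not an isomorphism is closed and invariant under the torus. So it is
empty if and only if it does not contain the fixed point $x$. Put $\Gamma_i=\Gamma\cap p^i\Z^d$. Then
$k[\Gamma]\cap K^{p^i}=k[\Gamma_i]$, and $R_i$ is the localization of this ring at its maximal monomial
ideal. Let $\m_i$ be the maximal ideal of $R_i$. By Nakayama's lemma, the least number of generators of
the $R_{i+1}$-algebra $R_i$ is the dimension of $\m_i/(\m_i^2+\m_{i+1}R_i)$. This space has a basis
indexed by the minimal generators of $\Gamma_i$ outside $p^{i+1}\Z^d$. There are at least $d$ of these,
since $[K^{p^i}:K^{p^{i+1}}]=p^d$. Now apply Theorem \ref{t. main}.
\end{proof}

The function of Example \ref{ex. ceiling} shows that the range of orders in Theorem \ref{t. main}(d) is
exact.

\begin{pro}\label{p. sharp}
Let $d\geq2$, and let $n$ be a positive multiple of $p$. Let $\Gamma$ be generated by the vectors
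$qe_1+\beta$, $\beta\in\Lambda_p$, and let $X=\Sp k[\Gamma]$. Then $\pi_n$ is an isomorphism and $\pi_1$
is not.
\end{pro}
\begin{proof}
We have $q\geq p^2$, so the given generators have total degree between $q$ and $q+p<2q$. Hence all of
them are minimal. Those with $\beta=e_1,\ldots,e_d,e_1+e_2$ lie outside $p\Z^d$. By Corollary
\ref{c. toric}, $\pi_1$ is not an isomorphism.

Let $z_1,\ldots,z_d$ be the coordinates of the torus. Put $h=z_1^q$ and
$w(\beta)=\lceil|\beta|/p\rceil$. The ring $k[\Gamma]$ is spanned by the monomials $h^sz^\beta$ with
$\beta\in\N^d$ and $s\geq w(\beta)$. For $\alpha\in\Lambda_n$, write
$L_\alpha(\beta)=\sum_{\kappa\in\Lambda_n}u_\kappa\binom{\beta}{\kappa}$ with $u_\kappa\in k$, and let
$$\delta_\alpha=h^{-w(\alpha)}z^{-\alpha}\sum_{\kappa\in\Lambda_n}u_\kappa\,z^\kappa\partial_z^{(\kappa)}.$$
This operator has order at most $n$, so it is $K^q$-linear, and
$$\delta_\alpha(h^sz^\beta)=L_\alpha(\beta)\,h^{s-w(\alpha)}z^{\beta-\alpha}.$$
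If $L_\alpha(\beta)\neq0$ and $s\geq w(\beta)$, then $s-w(\alpha)\geq w(\beta-\alpha)$ by Example
\ref{ex. ceiling}. So $\delta_\alpha$ preserves $k[\Gamma]$, and hence each of its local rings $R$. For
$\lambda\in\Lambda_n$, the value $\delta_\alpha(h^{w(\lambda)}z^\lambda)$ is $1$ if $\lambda=\alpha$ and
$0$ otherwise. Thus the $\delta_\alpha$ define a surjection from $A_n$ onto a free module of rank $N$.
It is an isomorphism, since $A_n$ is torsion-free of rank $N$.
\end{proof}

\begin{rem}\label{r. curves}
The hypothesis $d\geq2$ is also necessary. Yasuda proved that $\pi_{p^\ell-1}$ is an isomorphism for
every analytically irreducible curve and all $\ell\gg0$ (\cite{Y}, Section 3). For $k[t^3,t^4,t^5]$, at
least two of the three exponents are prime to $p$. By Lemma \ref{l. p-basis} and the count in the proof
of Corollary \ref{c. toric}, $\pi_1$ is not an isomorphism.
\end{rem}

We finish with two consequences that hold in all dimensions and orders. Recall that $R$ is
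\emph{unibranch} if its normalization is local. The condition $R\cap K^p=R^p$ below says that an element
of $K$ lies in $R$ as soon as its $p$th power does. It holds when $R$ is weakly normal, and in particular
when $R$ is normal.

\begin{coro}\label{c. Nobile}
Let $n\geq1$. Assume one of the following:
\begin{itemize}
\item[(i)] $p=0$;
\item[(ii)] $p>0$ and $R\cap K^p=R^p$;
\item[(iii)] $p>0$, and $R$ is unibranch and regular in codimension one.
\end{itemize}
Then $\pi_n$ is an isomorphism over $x$ if and only if $X$ is smooth at $x$.
\end{coro}
\begin{proof}
The map $\pi_n$ is an isomorphism over the smooth locus. Conversely, suppose that it is an isomorphism
over $x$. In case (i), apply Proposition \ref{p. order one} and Nobile's theorem. In case (ii) we have
$R_\ell=R^q$, so $R$ is regular by Theorem \ref{t. flat} and Kunz's theorem.

In case (iii), let $(B,\mathfrak n)$ be the normalization of $R$, and let $B'\subset B$ be the subring
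generated by $R$ and $B^q$. Since $R_\ell\subset B^q$, a basis of $R$ over $R_\ell$ is also a basis of
$B'$ over $B^q$. As $B^q$ is normal, the free module $B'$ is the intersection of its localizations at the
height one primes of $B^q$. Each of these contains the localization of $R$ at a height one prime, which
is normal and therefore contains $B$. Hence $B'=B$, and $B$ is regular by Kunz's theorem. Moreover
$B=R+\mathfrak n^2$, because $B^q\subset k+\mathfrak n^2$. Nakayama's lemma gives first
$\mathfrak n=\m B$ and then $B=R$.
\end{proof}

\begin{coro}
Let $p>0$. If $\pi_n$ is an isomorphism over $x$ for infinitely many $n$, then $R$ is Cohen--Macaulay
and its normalization is a regular local ring.
\end{coro}
\begin{proof}
The rings $R_i^{1/p^i}$ form an increasing chain of $R$-subalgebras of the normalization. This chain
stabilizes, so $R_{i+1}=R_i^p$ for $i\gg0$. By Theorem \ref{t. flat}, there are $i<j$ in this range such
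that $R$ is free over both $R_i$ and $R_j$. Then $R_i$, being a direct summand of $R$, is free over
$R_j=R_i^{p^{j-i}}$. By Kunz's theorem, $R_i$ is regular. Hence $R$ is Cohen--Macaulay, and its
normalization is the regular local ring $R_i^{1/p^i}$.
\end{proof}

\begin{thebibliography}{XXX}
\bibitem[AM]{AM}M. F. Atiyah, I. G. Macdonald; \textit{Introduction to Commutative Algebra},
Addison-Wesley, 1969.
\bibitem[D]{D}D. Duarte; \textit{Higher Nash blowup on normal toric varieties}, arXiv:1305.5661.
\bibitem[D1]{D1}D. Duarte; \textit{Computational aspects of the higher Nash blowup of hypersurfaces},
J. Algebra \textbf{477} (2017), arXiv:1411.2676.
\bibitem[DN]{DN}D. Duarte, L. N\'u\~nez-Betancourt; \textit{Nash blowups in prime characteristic},
Rev. Mat. Iberoam. \textbf{38} (2022), arXiv:2001.10491.
\bibitem[DN1]{DN1}D. Duarte, L. N\'u\~nez-Betancourt; \textit{Higher Nash blowups of normal toric
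varieties in prime characteristic}, arXiv:2002.07081.
\bibitem[EGA]{EGA}A. Grothendieck; \textit{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme
partie}, Publ. Math. IH\'ES \textbf{32} (1967).
\bibitem[K]{K}E. Kunz; \textit{Characterizations of regular local rings of characteristic $p$},
Amer. J. Math. \textbf{91} (1969), 772--784.
\bibitem[No]{No}A. Nobile; \textit{Some properties of the Nash blowing-up}, Pacific J. Math.
\textbf{60} (1975), 297--305.
\bibitem[Ok]{Ok}A. Okounkov; \textit{Brunn--Minkowski inequality for multiplicities}, Invent. Math.
\textbf{125} (1996), 405--411.
\bibitem[Sa]{Sa}S. Saoji; \textit{Higher Nash blow-ups and Nobile's theorem}, arXiv:2511.08792.
\bibitem[Y]{Y}T. Yasuda; \textit{Higher Nash blowups}, Compositio Math. \textbf{143} (2007),
1493--1510.
\end{thebibliography}
\end{document}
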